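\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Improbability of collisions for landmark space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Landmark spaces whose metric comes from a rough kernel are geodesically incomplete, because landmarks can collide in finite time. We prove that, in every dimension $d\geq 2$ and for any number of landmarks, the initial conditions leading to a collision have measure zero. This was known for two landmarks. Our result covers Sobolev metrics of all admissible orders and, more generally, matrix-valued kernels without any symmetry, subject to an integrability condition on the cost of localizing a vector field. For the incomplete Sobolev metrics, we also find the exact order of the measure of close encounters. We show that on the line collisions have positive measure but almost always involve a single pair, and that the Laplace--Beltrami operator is essentially self-adjoint if and only if $d\geq 4$.
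\end{abstract}

\section{Introduction}

In diffeomorphic shape analysis, a shape is often recorded by finitely many labelled points, called landmarks, and is deformed by the flows of vector fields from a Hilbert space. The cost of such deformations defines a Riemannian metric on the landmark configurations, see~\cite{JM,MMM,BBM}. Its geodesics are used for matching and for statistics of shapes. They also describe the point momentum solutions of the EPDiff equation~\cite{HM}, which on the line include the multipeakons of the Camassa--Holm equation. When the vector fields are rough, some geodesics end in finite time. It is then natural to ask whether this is typical or exceptional.

Fix $n\geq 2$ and $d\geq 1$, write $r_{ij}=|x_i-x_j|$, and let
\[
M=\{\x=(x_1,\dots,x_n)\in\R^{nd}: r_{ij}>0\text{ for all }i\neq j\}.
\]
Let $\V$ be a Hilbert space of continuous vector fields on $\R^d$ with $\sup_x|v(x)|\leq\kappa\|v\|$ for all $v\in\V$, and let $K\colon\R^d\times\R^d\to\R^{d\times d}$ be its reproducing kernel. We always assume that the block matrix $(K(x_i,x_j))_{i,j}$ is smooth and positive definite on $M$. It is then the cometric of a Riemannian metric $g$, and
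\begin{equation}\label{eq:quotient}
|\xi|_g=\min\{\|v\|: v\in\V,\ v(x_i)=\xi_i\text{ for all }i\}\qquad\text{for }\xi\in T_\x M.
\end{equation}
We call the kernel \emph{radial} if $K(x,y)=\K(|x-y|)I_d$, and we then set $\psi(r)=\K(0)-\K(r)$.

Geodesic completeness holds when $\V$ embeds in $C^1_b$, see~\cite{BBM}. For radial kernels it has been characterized as follows.

\begin{theorem}[Habermann--Preston--Sommer~\cite{HPS}]\label{thm:HPS}
Suppose that $K$ is radial, with $\K$ positive, strictly decreasing and smooth on $(0,\infty)$. Then $(M,g)$ is geodesically complete if and only if $\int_0^1\psi(r)^{-1/2}\dd r=\infty$.
\end{theorem}

The main example is the \emph{Sobolev metric of order $s>d/2$}, for which $\|v\|^2=\int(1+|\xi|^2)^s|\hat v(\xi)|^2\dd\xi$ and $\K$ is a Mat\'ern kernel. By Theorem~\ref{thm:HPS}, it is complete exactly when $s\geq d/2+1$.

It is also shown in~\cite{HPS} that two landmarks with non-zero relative angular momentum never collide. Thus collisions have measure zero when $n=2$ and $d\geq2$. That argument uses the integrability of the two-landmark system. For $n\geq3$, the angular momentum of a pair is not conserved and several clusters may collapse at once. To our knowledge, the size of the set of colliding geodesics has remained open in this case. Other related work concerns collisions of two and three peakons on the line~\cite{CK}, and stochastic completeness for two~\cite{HHS} and for any number of landmarks~\cite{HS}.

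\medskip

In this article we treat any number of landmarks. Let $\mu$ be the Liouville measure on $T^\star M$. We call $(M,g)$ \emph{almost everywhere complete} if the geodesic of $\mu$-almost every initial condition is defined for all $t\in\R$. A Borel function $b\colon(0,1]\to(0,\infty)$ is a \emph{cut-off cost} for $\V$ if, for every $x\in\R^d$, every unit vector $e$ and every $r\in(0,1]$, there is a field $v_{x,e,r}\in\V$ with
\[
v_{x,e,r}=e\text{ on }B(x,r/2),\qquad v_{x,e,r}=0\text{ outside }B(x,r),\qquad \|v_{x,e,r}\|\leq b(r).
\]
Here $B(x,r)$ is the open Euclidean ball.

\begin{theorem}[Improbability of collisions]\label{thm:main}
Let $d\geq2$, and suppose that $\V$ has a cut-off cost with
\begin{equation}\label{eq:cond}
\int_0^1\bigl(r\,b(r)\bigr)^d\,\frac{\mathrm{d}r}{r}<\infty.
\end{equation}
Then, for any number of landmarks, $(M,g)$ is almost everywhere complete.
\end{theorem}

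No invariance of $K$ is assumed. Condition~\eqref{eq:cond} holds as soon as $\V$ continuously contains the divergence-free fields in $H^s$ for some $s<d/2+1$, see Example~\ref{ex:sobolev}. In particular, it places no limit on how rough the kernel may be.

We derive Theorem~\ref{thm:main} from a quantitative estimate. For a compact set $Z\subset T^\star M$ and $\eps,T>0$, let $Z(\eps,T)$ consist of the initial conditions in $Z$ whose geodesic satisfies $\min_{i<j}r_{ij}\leq\eps$ at some time in $[0,T]$ at which it is defined.

\begin{proposition}[Close encounters]\label{prop:upper}
Let $d\geq1$ and assume~\eqref{eq:cond}. For every compact $Z\subset T^\star M$ and $T>0$, there is a constant $C$ such that, for all sufficiently small $\eps>0$,
\[
\mu(Z(\eps,T))\leq C\bigl(\eps\, b(\eps)\bigr)^{d-1}.
\]
\end{proposition}

For radial kernels with a regular spectrum, condition~\eqref{eq:cond} holds whenever the integral in Theorem~\ref{thm:HPS} converges. This gives a statement in which neither integral appears.

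\begin{corollary}\label{cor:radial}
Let $d\geq2$, and let $K$ be radial with $\K(|x|)=\int e^{i\langle\xi,x\rangle}f(|\xi|)\dd\xi$ and $\K$ smooth on $(0,\infty)$. Suppose that $f\colon[0,\infty)\to(0,\infty)$ is continuous and regularly varying at infinity, and that $t^{d+2}f(t)$ is eventually monotone. Then, for any number of landmarks, $(M,g)$ is almost everywhere complete. This applies to the Sobolev metric of every order $s>d/2$.
\end{corollary}

We do not know whether the conclusion persists, for $n\geq3$, for radial kernels with an arbitrarily irregular spectrum.

\medskip

For Sobolev metrics, both the rate in Proposition~\ref{prop:upper} and the restriction $d\geq2$ are sharp.

\begin{theorem}[Sharp rate and collisions on the line]\label{thm:sharp}
Let $n\geq2$ and $d\geq1$, and let $g$ be the Sobolev metric of order $s=d/2+h$ with $0<h<1$.
\begin{enumerate}
\item[(a)] There are a compact set $Z\subset T^\star M$ and constants $T,c,C>0$ such that, for all small $\eps>0$,
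\[
c\,\eps^{(d-1)(1-h)}\leq\mu(Z(\eps,T))\leq C\eps^{(d-1)(1-h)}.
\]
\item[(b)] If $d=1$, then the initial conditions leading to a collision have positive measure. For almost all of them, exactly one pair of landmarks coincides at the collision time.
\end{enumerate}
\end{theorem}

The volume estimates behind these results also decide whether a quantum particle on $M$ needs a boundary condition at the collision set.

\begin{theorem}[Quantum completeness]\label{thm:quantum}
Let $n\geq2$ and $d\geq1$, and let $g$ be the Sobolev metric of order $s>d/2$. The Laplace--Beltrami operator on $C_c^\infty(M)$ is essentially self-adjoint in $L^2(M,\vol)$ if and only if $s\geq d/2+1$ or $d\geq4$.
\end{theorem}

Theorem~\ref{thm:main} is the counterpart for landmarks of Saari's theorem~\cite{Saari} that collisions are improbable in the Newtonian $n$-body problem. As in the method of Poincar\'e surfaces of Fleischer and Knauf~\cite{FK}, we bound the flux through hypersurfaces that colliding orbits must cross. The difficulty here is that the metric is the inverse of a matrix which degenerates at every scale of a cluster. We avoid inverting it by using a triangular frame made from localized vector fields. This is the metric form of the successive conditioning used for local times of Gaussian fields by Pitt~\cite{Pitt}.

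\subsection{Paper outline}
Section~\ref{sec:flow} collects two facts about the geodesic flow. In Section~\ref{sec:ae}, we estimate volumes and areas in $M$ and prove Proposition~\ref{prop:upper}, Theorem~\ref{thm:main} and Corollary~\ref{cor:radial}. Section~\ref{sec:sobolev} follows a close pair in the presence of other landmarks and establishes Theorem~\ref{thm:sharp}. Theorem~\ref{thm:quantum} is proved in Section~\ref{sec:quantum}. The letters $c$ and $C$ denote positive constants that may change from line to line, and $M_R=\{\x\in M:\max_i|x_i|\leq R\}$.

\section{Geodesic flow on landmark space}\label{sec:flow}

Geodesics are the projections to $M$ of the local flow $\Phi_t$ on $T^\star M$ generated by
\[
H(\x,\p)=\frac12|\p|_g^2=\frac12\sum_{i,j=1}^n\langle p_i,K(x_i,x_j)p_j\rangle.
\]
This flow preserves both $H$ and $\mu=\mathrm{d}\x\dd\p$. It is reversed by $\p\mapsto-\p$, so it suffices to consider positive times.

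\begin{lemma}[Breakdown is collision]\label{lem:breakdown}
Along a geodesic of speed $a$, we have $|\dot x_i|\leq\kappa a$ for all $i$. If its maximal interval of existence ends at $T_+<\infty$, then $\x(t)$ converges as $t\uparrow T_+$ to a point of $\R^{nd}\setminus M$.
\end{lemma}

\begin{proof}
The bound follows from~\eqref{eq:quotient}, and it implies that the limit exists in $\R^{nd}$. If the limit belonged to $M$, then $(\x(t),\p(t))$ would stay in a compact subset of $T^\star M$ as $t\uparrow T_+$, and the solution could be continued.
\end{proof}

The next lemma is the classical flux estimate.

\begin{lemma}[Flux through a hypersurface]\label{lem:flux}
Let $\Sigma$ be a Borel subset of a smooth hypersurface in $M$, and let $a,T>0$. The initial conditions with $|\p|_g\leq a$ whose geodesic meets $\Sigma$ during $[0,T]$ form a set of measure at most $Ca^{nd+1}T\area(\Sigma)$. Here the area is taken with respect to $g$, and $C$ depends only on $nd$.
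\end{lemma}

\begin{proof}
Consider the map $(t,\zeta)\mapsto\Phi_t(\zeta)$, where $\zeta$ ranges over the covectors based on the hypersurface. Since the flow preserves $\mu$, its Jacobian does not depend on $t$. At $t=0$, the Jacobian is the absolute value of the normal velocity. The pull-back of $\mu$ is therefore
\begin{equation}\label{eq:flux}
|\p(\nu)|\dd t\dd A\dd_g\p,
\end{equation}
where $\nu$ is a unit normal, $\mathrm{d}A$ is the area element and $\mathrm{d}_g\p$ is the volume that $g$ induces on the fibres. The set in the statement is the image of those $(t,\zeta)$ in the domain of the map with $t\in[-T,0]$, $|\p|_g\leq a$ and base point in $\Sigma$. The area formula gives the claim.
\end{proof}

\section{Almost everywhere complete landmark space}\label{sec:ae}

We introduce the landmarks one at a time. Set $m_1=1$ and
\[
m_k=\min\{1,r_{1k},\dots,r_{k-1,k}\}\qquad\text{for }k\geq2.
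\]
The function $m_k$ depends only on $x_1,\dots,x_k$. Let $\Sigma_\eps=\{\x\in M:r_{12}=\eps\}$.

\begin{lemma}[Volume and area]\label{lem:frame}
Let $b$ be a cut-off cost. Then
\begin{equation}\label{eq:vol}
\mathrm{d}\vol\leq\prod_{k=1}^n b(m_k)^d\dd\x.
\end{equation}
For $0<\eps<1/2$, the area element of $\Sigma_\eps$ satisfies
\begin{equation}\label{eq:area}
\mathrm{d}A\leq b(1)^d\,b(\eps)^{d-1}\prod_{k=3}^n b(m_k)^d\dd x_1\dd S(x_2-x_1)\dd x_3\cdots\mathrm{d}x_n,
\end{equation}
where $\mathrm{d}S$ is the Euclidean surface measure on the sphere of radius $\eps$.
\end{lemma}

\begin{proof}
Fix $\x\in M$. For an index $k$ and a unit vector $e$, put $v=v_{x_k,e,m_k}$ and
\[
\xi^{k,e}=(v(x_1),\dots,v(x_n))\in T_\x M.
\]
The components of $\xi^{k,e}$ with index less than $k$ vanish, and the $k$-th component is $e$. By~\eqref{eq:quotient}, we have $|\xi^{k,e}|_g\leq b(m_k)$. As $k$ runs through $1,\dots,n$ and $e$ through an orthonormal basis, these vectors form a block triangular frame of Euclidean volume one. By Hadamard's inequality, the Riemannian volume of the frame is at most the product of the lengths of its vectors. This proves~\eqref{eq:vol}.

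Now let $\x\in\Sigma_\eps$, so that $m_2=\eps$. The first two components of $\xi^{1,e}$ are both equal to $e$, because $x_2\in B(x_1,1/2)$. For $k\geq3$, the first two components of $\xi^{k,e}$ vanish. All these vectors are thus tangent to $\Sigma_\eps$, and so is $\xi^{2,e}$ whenever $e\perp x_2-x_1$. Keep only $d-1$ orthonormal vectors $e$ of this kind for $k=2$. In the coordinates $(x_1,x_2-x_1,x_3,\dots,x_n)$, we obtain a block triangular frame of $T_\x\Sigma_\eps$ of Euclidean volume one. Hadamard's inequality yields~\eqref{eq:area}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
For every $R>0$ and $k\geq2$, and uniformly in $x_1,\dots,x_{k-1}$, condition~\eqref{eq:cond} gives
\begin{equation}\label{eq:onestep}
\int_{|x_k|\leq R}b(m_k)^d\dd x_k\leq b(1)^d\,|B(0,R)|+(k-1)\int_{|x|<1}b(|x|)^d\dd x<\infty.
\end{equation}
We integrate~\eqref{eq:area} over $x_n,\dots,x_3$ in this order, and then over $x_2-x_1$ and $x_1$. The result is
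\begin{equation}\label{eq:areabound}
\area(\Sigma_\eps\cap M_R)\leq C_R\bigl(\eps\,b(\eps)\bigr)^{d-1}.
\end{equation}
The metric is invariant under relabelling, so the same bound holds for each hypersurface $\{r_{ij}=\eps\}$.

Let $a$ be an upper bound for $|\p|_g$ on $Z$. By Lemma~\ref{lem:breakdown}, there is an $R$ such that geodesics starting in $Z$ remain in $M_R$ for as long as they exist in $[0,T]$. Take $\eps$ smaller than $1/2$ and smaller than all the distances $r_{ij}$ on $Z$. By continuity, a geodesic starting in $Z(\eps,T)$ meets one of the sets $\{r_{ij}=\eps\}\cap M_R$ during $[0,T]$. Lemma~\ref{lem:flux} and~\eqref{eq:areabound} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition~\eqref{eq:cond} forces $\liminf_{\eps\downarrow0}\eps\,b(\eps)=0$. By Lemma~\ref{lem:breakdown}, the initial conditions in $Z$ with $T_+\leq T$ belong to $Z(\eps,T)$ for every $\eps>0$. Since $d\geq2$, Proposition~\ref{prop:upper} shows that they form a null set. We conclude by exhausting $T^\star M$ with compact sets, letting $T$ run through the positive integers, and reversing time.
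\end{proof}

\begin{remark}
The exceptional set is invariant under rescaling of the momenta, so it is null in every positive energy level. It is also meagre. Indeed, the initial conditions whose geodesic exists on $[-T,T]$ form an open set, and this set is dense because it has full measure.
\end{remark}

\begin{example}\label{ex:sobolev}
Let $\chi\in C_c^\infty(B(0,1))$ equal one on $B(0,1/2)$. The fields $v_{x,e,r}=\chi((\cdot-x)/r)e$ show that $b(r)=Cr^{d/2-s}$ is a cut-off cost for $H^s$. For $d\geq2$, we may replace $\chi e$ by the field with components
\[
\frac1{d-1}\sum_{j=1}^d\partial_j\bigl(\chi(z)(e^iz^j-e^jz^i)\bigr),\qquad i=1,\dots,d.
\]
This field is divergence-free and equals $e$ on $B(0,1/2)$. Hence a function of the same form is a cut-off cost for any $\V$ that continuously contains the divergence-free fields in $H^s$. It satisfies~\eqref{eq:cond} when $s<d/2+1$.
\end{example}

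For a radial kernel, direct computation gives, for every unit vector $e$,
\begin{equation}\label{eq:gradient}
\bigl|\langle e,\mathrm{d}x_i-\mathrm{d}x_j\rangle\bigr|_g^2=2\psi(r_{ij}),\qquad\text{and in particular}\qquad|\mathrm{d}r_{ij}|_g^2=2\psi(r_{ij}).
\end{equation}
This is the identity on which the completeness half of Theorem~\ref{thm:HPS} rests. Together with Lemma~\ref{lem:breakdown}, it shows that $\int_0^1\psi^{-1/2}\dd r=\infty$ implies completeness whether or not $\K$ is monotone.

\begin{proof}[Proof of Corollary~\ref{cor:radial}]
Let $-2s$ be the index of regular variation of $f$. Integrability gives $s\geq d/2$. Put $\ell(t)=t^{d+2}f(t)$. The squared norm of $\V$ is a constant multiple of $\int|\hat v(\xi)|^2f(|\xi|)^{-1}\dd\xi$. Potter's bounds~\cite[Theorem~1.5.6]{BGT}, with the continuity and positivity of $f$, give
\[
f(t)\leq C(1+\lambda)^{2s+1}f(\lambda t)\qquad\text{for }t\geq1\text{ and }\lambda\geq0.
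\]
With $\chi$ as in Example~\ref{ex:sobolev} and $r\leq1$, it follows that
\[
\|\chi((\cdot-x)/r)e\|^2=Cr^d\int\frac{|\hat\chi(\xi)|^2}{f(|\xi|/r)}\dd\xi\leq\frac{Cr^d}{f(1/r)}=\frac{C}{r^2\ell(1/r)}.
\]
With $y=\log(1/r)$, Theorem~\ref{thm:main} therefore applies provided that
\begin{equation}\label{eq:ell}
\int_1^\infty\ell(e^y)^{-d/2}\dd y<\infty.
\end{equation}
If $s<d/2+1$, then $\ell$ has positive index and~\eqref{eq:ell} holds.

Suppose that $s\geq d/2+1$. Karamata's theorem~\cite[Theorem~1.5.11]{BGT} gives $\int_{1/r}^\infty\ell(t)t^{-3}\dd t\leq Cr^2\ell(1/r)$ for $r\leq1$. Eventual monotonicity gives $\ell(t)\leq C+\ell(1/r)$ for $1\leq t\leq1/r$. Thus, for $y\geq1$,
\[
\psi(r)\leq C\int_0^\infty\min\{r^2t^2,1\}\,\ell(t)\,t^{-3}\dd t\leq Cr^2y\bigl(1+\ell(e^y)\bigr).
\]
If $\int_0^1\psi^{-1/2}\dd r=\infty$, then $(M,g)$ is complete. Otherwise the function
\[
j(y)=\bigl(y(1+\ell(e^y))\bigr)^{-1/2}
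\]
is integrable on $[1,\infty)$. In this case $\ell$ is unbounded, and so it is eventually non-decreasing. Then $j$ is eventually non-increasing, whence $yj(y)\to0$. For large $y$ we obtain $\ell(e^y)\geq y$, and since $d\geq2$,
\[
\ell(e^y)^{-d/2}\leq\ell(e^y)^{-1}\leq\bigl(y\,\ell(e^y)\bigr)^{-1/2}\leq\sqrt2\,j(y).
\]
This proves~\eqref{eq:ell}. The Sobolev metrics correspond to $f(t)=c(1+t^2)^{-s}$.
\end{proof}

\section{Close encounters for Sobolev metrics}\label{sec:sobolev}

Throughout this section, $g$ is the Sobolev metric of order $s=d/2+h$ with $0<h<1$. Then $b(r)=Cr^{-h}$ is a cut-off cost. In terms of modified Bessel functions, $\K(r)=cr^h\mathrm{K}_h(r)$ and $\K'(r)=-cr^h\mathrm{K}_{1-h}(r)$. Hence, for some $c_0>0$ and as $r\downarrow0$,
\begin{equation}\label{eq:psi}
\psi(r)=c_0r^{2h}(1+o(1)),\qquad\psi'(r)=2hc_0r^{2h-1}(1+o(1)).
\end{equation}
By~\eqref{eq:gradient}, the functions $\rho_{ij}=r_{ij}^{1-h}$ have bounded gradient with respect to $g$.

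\begin{lemma}[Volume near collisions]\label{lem:tubes}
For $R>0$, $0<\delta\leq1$ and two different pairs $\{i,j\}$ and $\{k,l\}$, we have
\[
\vol\bigl(M_R\cap\{\rho_{ij}\leq\delta\}\bigr)\leq C_R\delta^d,\qquad
\vol\bigl(M_R\cap\{\rho_{ij}\leq\delta,\ \rho_{kl}\leq\delta\}\bigr)\leq C_R\delta^{2d}.
\]
\end{lemma}

\begin{proof}
After relabelling, $\{i,j\}=\{1,2\}$, $k<l$ and $l\geq3$. Put $\eps=\delta^{1/(1-h)}$. For any $q\geq2$, we have $b(m_q)^d\leq C(1+\sum_{q'<q}r_{q'q}^{-hd})$. Among all balls of radius $\eps$, the one centred at the origin maximizes the integral of $|x|^{-hd}$. So the integral of $b(m_q)^d$ over $x_q$ in any such ball is at most $C\eps^{d(1-h)}=C\delta^d$. Now integrate~\eqref{eq:vol} over $x_n,\dots,x_1$. We use this bound for $q=2$, and for the second estimate also for $q=l$. For the other indices $q\geq 2$ we use~\eqref{eq:onestep}.
\end{proof}

We next describe the metric near the collision of a single pair. As in the study of two landmarks in~\cite{MMM,HPS}, we use the canonical coordinates
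\[
y=\frac{x_1+x_2}2,\qquad u=x_1-x_2,\qquad P=p_1+p_2,\qquad Q=\frac{p_1-p_2}2,
\]
and we write $r=|u|$. Fix points $z_2,\dots,z_n\in\R^d$ at mutual distances at least $4$, and let
\[
U=\bigl\{|y-z_2|<\tfrac14,\ 0<r<\tfrac14,\ |x_k-z_k|<\tfrac14\text{ for }k\geq3\bigr\}\subset M.
\]

\begin{lemma}[Local model]\label{lem:model}
On $U$, the metric $g$ is bounded above and below by constant multiples of
\[
|\mathrm{d}y|^2+r^{-2h}|\mathrm{d}u|^2+\sum_{k\geq3}|\mathrm{d}x_k|^2.
\]
\end{lemma}

\begin{proof}
For a tangent vector $\xi$, we have $|\xi_i|\leq\kappa|\xi|_g$ by~\eqref{eq:quotient}, and $|\xi_1-\xi_2|\leq Cr^h|\xi|_g$ by~\eqref{eq:gradient}. This gives the lower bound. For the upper bound, take cut-off fields of radius one at $x_2,\dots,x_n$, scaled to have the values $\xi_2,\dots,\xi_n$ there. Add a cut-off field of radius $r$ at $x_1$ with value $\xi_1-\xi_2$. The sum takes the value $\xi_i$ at each $x_i$, and its norm is at most $C(r^{-h}|\xi_1-\xi_2|+\sum_{k\geq2}|\xi_k|)$.
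\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(a)]
The upper bound is Proposition~\ref{prop:upper}. For the lower bound, we show that a pair launched outwards from distance $\eps$ keeps separating for a time independent of $\eps$, and we then reverse the motion.

On $T^\star U$, the Hamiltonian can be written as
\[
H=D+\tfrac12\K(0)|P|^2+W,\qquad D=\psi(r)\bigl(|Q|^2-\tfrac14|P|^2\bigr),\qquad W=\langle Q,W_1\rangle+W_0,
\]
where
\[
W_1=\sum_{k\geq3}\bigl(\K(|y+u/2-x_k|)-\K(|y-u/2-x_k|)\bigr)p_k.
\]
The functions $W_0$ and $W_1$ do not depend on $Q$ and are smooth up to $u=0$, and $W_1$ vanishes at $u=0$.

Fix an energy bound $H_0$. By Lemma~\ref{lem:model}, the quantities $P$, $r^hQ$ and $p_3,\dots,p_n$ are bounded on $\{H\leq H_0\}\cap T^\star U$. On this set,
\begin{align*}
\partial_QW&=O(r),&\partial_uW&=O(r^{-h}),&\partial_yW&=O(1),\\
\partial_uD&=O(r^{-1}),&\partial_QD&=O(r^h),&\partial_PD&=O(1).
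\end{align*}
Put $\sigma=\langle u,Q\rangle$ and $\rho=r^{1-h}$. Hamilton's equations give
\begin{align}
\dot D&=\langle\partial_uD,\partial_QW\rangle-\langle\partial_QD,\partial_uW\rangle-\langle\partial_PD,\partial_yW\rangle=O(1),\label{eq:D}\\
\dot\sigma&=2\psi|Q|^2-\frac{r\psi'}{\psi}D+O(\rho)\geq\Bigl(2-\frac{r\psi'}{\psi}\Bigr)D-C\rho,\label{eq:sigma}\\
\dot\rho&=2(1-h)\frac{\psi}{r^{2h}}\,\frac{\sigma}{\rho}+O(\rho).\label{eq:rho}
\end{align}

Let $S_\eps\subset T^\star U$ be defined by $r=\eps$ and
\begin{gather*}
|y-z_2|\leq\tfrac18,\qquad|P|\leq1,\qquad|x_k-z_k|\leq\tfrac18\text{ and }|p_k|\leq1\text{ for }k\geq3,\\
3\leq\psi(\eps)|Q|^2\leq4,\qquad\langle u,Q\rangle\geq\tfrac12\eps|Q|.
\end{gather*}
For small $\eps$, we have $H\leq H_0$, $D\geq2$ and $\sigma\geq c\rho$ on $S_\eps$, with $H_0$ and $c$ independent of $\eps$.

Consider a trajectory starting in $S_\eps$, for as long as it exists in $[0,T]$. The functions $y$, $x_k$ and $\rho$ change at a bounded rate, so
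\[
\rho(t)\leq\rho(0)+Ct.
\]
If $T$ and $\eps$ are small, then the trajectory stays over $U$, and~\eqref{eq:D} gives $D\geq1$. By~\eqref{eq:psi}, we have $2-r\psi'/\psi\to2-2h>0$ as $r\downarrow0$. After decreasing $T$ and $\eps$, inequality~\eqref{eq:sigma} therefore gives $\dot\sigma\geq(1-h)/2$. It follows that $\sigma(t)\geq c(\rho(0)+t)$, and hence that $\sigma/\rho\geq c$, with a constant that does not depend on $T$ or $\eps$. Decreasing $T$ and $\eps$ once more, we deduce from~\eqref{eq:rho} that
\begin{equation}\label{eq:outgoing}
\dot\rho\geq c_1>0.
\end{equation}
We now fix $T$. No collision can occur, so the trajectory exists on $[0,T]$. During $[T/2,T]$ it lies in the compact set
\[
Z=\{(\x,\p):\x\in\overline U,\ \rho\geq c_1T/2,\ H\leq H_0\},
\]
which does not depend on $\eps$.

By~\eqref{eq:outgoing}, the map $(t,\zeta)\mapsto\Phi_t(\zeta)$ is injective on $[T/2,T]\times S_\eps$. In our coordinates, the pull-back~\eqref{eq:flux} of $\mu$ reads
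\[
|\dot r|\dd t\dd S(u)\dd Q\dd y\dd P\prod_{k\geq3}\mathrm{d}x_k\dd p_k,
\]
with $\dot r$ evaluated on $S_\eps$. There we have $\dot r\geq c\eps^h$ by~\eqref{eq:outgoing}. The variable $u$ contributes a factor of order $\eps^{d-1}$, and $Q$ contributes a factor of order $\eps^{-hd}$. The image of the map thus has measure at least
\[
c\,\eps^{h+d-1-hd}=c\,\eps^{(d-1)(1-h)}.
\]
Reversal of the momenta preserves $\mu$ and $Z$, and it maps this image into $Z(\eps,T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(b)]
For $d=1$, the sets $Z(\eps,T)$ from part (a) have finite measure at least $c$, and they decrease as $\eps\downarrow0$. Their intersection therefore has positive measure. A geodesic that exists on $[0,T]$ keeps all distances bounded below on this interval. So every point of the intersection leads to a collision.

For the second claim, fix any compact $Z$, any $T>0$ and two different pairs. Let $a$ and $R$ be as in the proof of Proposition~\ref{prop:upper}, and put $\varrho=\max\{\rho_{ij},\rho_{kl}\}$. Let $E\subset Z$ be the set on which $T_+\leq T$ and $\varrho\to0$ as $t\uparrow T_+$. By Lemma~\ref{lem:tubes}, the set
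\[
A_\delta=\{(\x,\p):\x\in M_R,\ \varrho\leq\delta,\ |\p|_g\leq a\}
\]
has measure at most $C\delta^2$. Since $\varrho$ changes at a bounded rate, for small $\delta$ every trajectory starting in $E$ spends a time at least $c\delta$ in $A_\delta$. Fubini's theorem and the invariance of $\mu$ give
\[
c\delta\,\mu(E)\leq\int_Z\int_0^{\min\{T,T_+\}}\mathbf 1_{A_\delta}(\Phi_t(\zeta))\dd t\dd\mu(\zeta)\leq T\mu(A_\delta)\leq C\delta^2.
\]
Hence $\mu(E)=0$.
\end{proof}

\section{Quantum completeness of landmark space}\label{sec:quantum}

Let $\Delta\leq0$ be the Laplace--Beltrami operator of a Sobolev metric. Integrals over $M$ are taken with respect to $\vol$. The operator is essentially self-adjoint if and only if the only solution $F\in L^2(M)$ of $\Delta F=F$ is zero. If $s\geq d/2+1$, then $(M,g)$ is complete, and essential self-adjointness holds on every complete manifold~\cite{Strichartz}. We may therefore assume that $s=d/2+h$ with $0<h<1$. Theorem~\ref{thm:quantum} follows from the next two propositions.

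The first one uses the principle that a boundary of Minkowski codimension four is invisible to $L^2$ solutions, for which see~\cite{PVV,BV}. Lemma~\ref{lem:tubes} supplies the required volume bound. As that bound is only local, we give a direct argument, using a truncation in the manner of Serrin~\cite{Serrin}.

\begin{proposition}\label{prop:esa}
If $d\geq4$, then $\Delta$ is essentially self-adjoint.
\end{proposition}

\begin{proof}
Let $F\in L^2(M)$ be a real solution of $\Delta F=F$. It is smooth by elliptic regularity. The functions $\rho_*=\min_{i<j}\rho_{ij}$ and $\max_i|x_i|$ are Lipschitz with respect to $g$, and the sets $M_R\cap\{\rho_*\geq\delta\}$ are compact. Choose Lipschitz functions $\chi,\zeta\colon M\to[0,1]$ such that
\begin{align*}
&\chi=0\text{ on }\{\rho_*\leq\delta\},&&\chi=1\text{ on }\{\rho_*\geq2\delta\},&&|\nabla\chi|\leq C/\delta,\\
&\zeta=1\text{ on }M_R,&&\zeta=0\text{ outside }M_{2R},&&|\nabla\zeta|\leq C/R.
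\end{align*}
The function $\beta(t)=t/(1+|t|)$ satisfies $|\beta|\leq1$ and $\beta(t)^2=t^2\beta'(t)$. Testing the equation with $\chi\zeta^2\beta(F)$ gives
\[
\int\chi\zeta^2\bigl(F\beta(F)+\beta'(F)|\nabla F|^2\bigr)
=-2\int\chi\zeta\beta(F)\langle\nabla F,\nabla\zeta\rangle-\int\zeta^2\beta(F)\langle\nabla F,\nabla\chi\rangle.
\]
The first term on the right is at most $\int\chi\zeta^2\beta'(F)|\nabla F|^2+\int F^2|\nabla\zeta|^2$. With $N_\delta=M_{2R}\cap\{\delta\leq\rho_*\leq2\delta\}$, we obtain
\begin{equation}\label{eq:tested}
\int\chi\zeta^2F\beta(F)\leq\frac{C}{R^2}\|F\|_{L^2}^2+\frac C\delta\vol(N_\delta)^{1/2}\,\|\nabla F\|_{L^2(N_\delta)}.
\end{equation}

For every compactly supported Lipschitz function $\theta$, testing with $\theta^2F$ gives $\int\theta^2|\nabla F|^2\leq4\int F^2|\nabla\theta|^2$. Take $\theta=1$ on $N_\delta$, with support in $M_{2R+1}\cap\{\delta/2\leq\rho_*\leq3\delta\}$ and $|\nabla\theta|\leq C/\delta$. Together with Lemma~\ref{lem:tubes}, this bounds the last term in~\eqref{eq:tested} by
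\[
C_R\,\delta^{d/2-2}\,\|F\|_{L^2(\{\rho_*\leq3\delta\})}.
\]
For $d\geq4$, this tends to zero as $\delta\downarrow0$. We then let $R\to\infty$ in~\eqref{eq:tested} and find that $\int F\beta(F)=0$. Hence $F=0$.
\end{proof}

For the converse, we use the following estimates of Gr\"uter and Widman~\cite[Theorem~1.1]{GW}. Let $B\subset\R^N$ be a ball with $N\geq3$, and let $A$ be a bounded, measurable and uniformly elliptic matrix field on $B$. The Dirichlet Green function $G\geq0$ of $-\operatorname{div}(A\nabla)$ satisfies
\begin{equation}\label{eq:green}
G(z,z')\leq C|z-z'|^{2-N},\qquad G(z,z')\geq c|z-z'|^{2-N}\ \text{ if }|z-z'|\leq\tfrac12\operatorname{dist}(z',\partial B).
\end{equation}

\begin{proposition}
If $d\leq3$, then $\Delta$ is not essentially self-adjoint.
\end{proposition}

\begin{proof}
Suppose that it is. Let $H^1_0(M)$ be the closure of $C_c^\infty(M)$ in $H^1(M)$. We claim that every $F\in L^2(M)$ with
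\begin{equation}\label{eq:dual}
\Bigl|\int F\Delta\varphi\Bigr|\leq C\|\varphi\|_{H^1}\qquad\text{for all }\varphi\in C_c^\infty(M)
\end{equation}
belongs to $H^1_0(M)$. Indeed, the Riesz representation theorem provides $F_0\in H_0^1(M)$ such that $F-F_0$ is orthogonal to $(1-\Delta)C_c^\infty(M)$, and this space is dense in $L^2(M)$ by assumption. We now construct a function that contradicts the claim.

Put $N=nd$ and $w=r^{-h}u$. The coordinates $(y,w,x_3,\dots,x_n)$ identify $U$ with $O\setminus\Lambda$, where $O\subset\R^N$ is open and $\Lambda=\{w=0\}$. The forms $|\mathrm{d}w|^2$ and $r^{-2h}|\mathrm{d}u|^2$ are comparable. By Lemma~\ref{lem:model}, the metric $g$ is thus uniformly equivalent to the Euclidean metric in these coordinates. Choose a ball $B\subset O$ centred on $\Lambda$, and write $\lambda B$ for the concentric ball whose radius is multiplied by $\lambda$. Let $\eta\in C_c^\infty(B)$ equal one on $\frac12B$. Functions with compact support in $B$ are extended by zero to $M$.

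\subparagraph{Case 1: $d=1$.} The function $F=\eta$ satisfies~\eqref{eq:dual}. Every $\varphi\in C_c^\infty(M)$ vanishes near $\Lambda$, so integration in the $w$-direction gives
\[
\int_{\frac12B\cap\{|w|<t\}}\varphi^2\leq Ct^2\|\varphi\|_{H^1}^2.
\]
This inequality extends to $H_0^1(M)$. For $\varphi=\eta$, however, the left-hand side is of order $t$ as $t\downarrow0$, which is a contradiction.

\subparagraph{Case 2: $d\in\{2,3\}$.} Here $N\geq4$. Let $G$ be the Green function on $B$ for $A=\sqrt{\det g}\,g^{-1}$, and set
\[
\Psi(z)=\int_{\Lambda\cap\frac14B}G(z,z')\dd z',
\]
where $\mathrm{d}z'$ is Lebesgue measure on $\Lambda$. Away from the closure of $\Lambda\cap\frac14B$, the function $\Psi$ is locally in $H^1$ and solves $\operatorname{div}(A\nabla\Psi)=0$ weakly. In particular, it is smooth on $B\setminus\Lambda$, where $\Delta\Psi=0$.

Let $\Gamma(t)=|\log t|$ if $d=2$, and $\Gamma(t)=1/t$ if $d=3$. Integrating~\eqref{eq:green} over the $(N-d)$-dimensional set $\Lambda\cap\frac14B$, we obtain
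\begin{equation}\label{eq:potential}
\Psi\leq C(1+\Gamma(|w|))\text{ on }B,\qquad\Psi\geq c\,\Gamma(|w|)\text{ on }\tfrac18B\text{ for small }|w|.
\end{equation}
The upper bound shows that $F=\eta\Psi$ belongs to $L^2(M)$. For $\varphi\in C_c^\infty(M)$, we have
\[
\int F\Delta\varphi=\int\varphi\,\langle\nabla\eta,\nabla\Psi\rangle-\int\Psi\,\langle\nabla\eta,\nabla\varphi\rangle.
\]
Since $\Psi$ is in $H^1$ near the support of $\nabla\eta$, condition~\eqref{eq:dual} holds. By the claim, $\Psi$ has finite Dirichlet integral on $\frac18B\setminus\Lambda$.

By Fubini's theorem, we can fix the coordinates other than $w$ so that $\Psi$ has finite Dirichlet integral on a punctured ball $\{0<|w|\leq t_0\}\subset\frac18B$. Let $\overline\Psi(t)$ be its mean over $\{|w|=t\}$. The Cauchy--Schwarz inequality gives, as $t\downarrow0$,
\[
|\overline\Psi(t)-\overline\Psi(t_0)|\leq C\Bigl(\int_t^{t_0}\tau^{1-d}\dd\tau\Bigr)^{1/2}=O\bigl(\Gamma(t)^{1/2}\bigr).
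\]
This contradicts the lower bound in~\eqref{eq:potential}.
\end{proof}

\end{document}
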